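\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title{Unbounded Fano varieties in every positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every characteristic $p\geq 5$ we construct terminal Fano varieties over imperfect fields with fixed dimension, Picard rank one and arbitrarily large volume. For $p=5,7$ they can be taken to be threefolds, and we show that this dimension is optimal. We also prove that surfaces of del Pezzo type are geometrically normal for $p\geq 7$, but not for $p=5$.
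\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ of characteristic $p>0$. By a \emph{Fano variety} over $k$ we mean a normal projective $k$-variety $X$ with $H^0(X,\cO_X)=k$ and $-K_X$ ample. The generic fiber of a Mori fiber space is of this form, and in that situation $k$ is usually imperfect. The scheme $X_{\bar k}$ is irreducible, but it need not be normal or even reduced. We write $\mu(X)$ for the length of its local ring at the generic point.

The Borisov--Alexeev--Borisov conjecture predicts that Fano varieties with controlled singularities are bounded. It is a theorem in characteristic zero \cite{Bir}, and for surfaces over algebraically closed fields \cite{Ale}. The version that covers all generic fibers reads as follows.

\smallskip
\noindent
$\mathrm{BAB}(n,p)$: \emph{for every $\varepsilon>0$, the $\varepsilon$-klt Fano $n$-folds over fields of characteristic $p$ form a bounded family.}
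\smallskip

Previous work over imperfect fields concerns surfaces. Tanaka bounded the regular del Pezzo surfaces that are geometrically integral, or for which $[k:k^p]$ is bounded \cite{TanB}. Bernasconi and Martin \cite{BM}, together with \cite{BT}, obtained $\mathrm{BAB}(2,p)$ for $p\geq7$. In the remaining characteristics, boundedness is known for geometrically integral surfaces \cite{BD} and over $F$-finite fields \cite{Ffin}. On the other hand, Tanaka recently found unbounded families of regular del Pezzo surfaces for $p=2,3$ \cite{TanU}.

This leaves open whether unboundedness is confined to the two smallest primes. We show that it occurs for all of them.

\begin{theorem}[Unbounded Fano varieties]\label{t-unbounded}
Let $p\geq 5$ be a prime and let $n$ be a positive integer with $n(n+1)/2\geq p-1$. There is a constant $c=c(n,p)>0$ with the following property. For every $N\geq n+1$ and every field $k$ of characteristic $p$ with $[k:k^p]\geq p^N$, there is a $\bQ$-factorial terminal Fano $n$-fold $X$ over $k$, of Picard rank one, such that
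\[
(-K_X)^n=c\,p^{N-1},\qquad \mu(X)=p^{N-1},\qquad H^1(X,\cO_X)\neq0.
\]
If $n\geq p-1$, then $X$ can be taken to be regular.
\end{theorem}

For example, we get terminal Fano threefolds of volume $5^{N-1}/2$ when $p=5$, and of volume $7^{N-1}/6$ when $p=7$. To see that no lower dimension is possible we must deal with surfaces in characteristic five. Recall that a normal projective surface $X$ is \emph{of del Pezzo type} if there is a klt pair $(X,\Delta)$ with $-(K_X+\Delta)$ ample. For $p\geq7$ the next statement is \cite[Theorem 1.7]{BT}.

\begin{theorem}[Geometric integrality]\label{t-integral}
Let $X$ be a surface of del Pezzo type over $k$ with $H^0(X,\cO_X)=k$. If $p\geq5$, then $X$ is geometrically integral and $H^1(X,\cO_X)=0$.
\end{theorem}

\begin{corollary}\label{c-BAB}
Let $p\geq5$. Then $\mathrm{BAB}(2,p)$ holds, while $\mathrm{BAB}(n,p)$ fails whenever $n(n+1)/2\geq p-1$. In particular, for $p=5,7$ the first dimension in which it fails is three.
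\end{corollary}

In \cite[\S1.3]{BT} Bernasconi and Tanaka raise the question of whether surfaces of del Pezzo type are geometrically normal in large characteristic. For regular del Pezzo surfaces this holds when $p\geq 5$, by work of Patakfalvi and Waldron \cite[Theorem 1.5]{PW}. We answer the general question with the optimal bound, which turns out to be different.

\begin{theorem}[Geometric normality]\label{t-normal}
Let $X$ be a surface of del Pezzo type over $k$ with $H^0(X,\cO_X)=k$. If $p\geq7$, then $X$ is geometrically normal. Over every imperfect field of characteristic five there is a regular such $X$ which is not geometrically normal.
\end{theorem}

Thus, over an algebraically closed field of characteristic $p\geq7$, a klt Mori fiber space of relative dimension two has normal general fibers.

The varieties of Theorem \ref{t-unbounded} are quotients of a fixed weighted projective space, defined over a purely inseparable extension $k'/k$, by a single derivation. Quotients by derivations were used by Maddock \cite{Mad} to produce irregular del Pezzo surfaces. In our case the canonical class of the quotient depends only on the degree of the derivation. Its field of constants is instead governed by the restricted Lie algebra generated by the coefficients, and we make this algebra arbitrarily large. To lower the dimension from $p-1$ to about $\sqrt{2p}$ we add a nilpotent Jordan block. The quadratic effect of such a block on discrepancies is familiar from work of Yasuda \cite{Yas} and Tonini--Yasuda \cite{TY} on wild quotient singularities. For surfaces we follow the strategy of \cite{BT}, passing to a regular Mori fiber space and studying its negative curves.

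\begin{remark}
Since $\mu$ is a birational invariant, our examples are not even birationally bounded. They require $[k:k^p]$ to grow, so they say nothing about boundedness over a fixed $F$-finite field, or about geometrically integral Fano varieties. We do not know the least $n$ for which $\mathrm{BAB}(n,p)$ fails when $p\geq11$.
\end{remark}

\section{Preliminaries}

\subsection{Conventions and notation}
Varieties and curves are integral, but not necessarily geometrically integral. Our terminology for singularities is that of \cite{Kol}.

\begin{enumerate}
\item Degrees, intersection numbers and the dimensions $h^i$ are computed over $k$. In particular, the degree of a line bundle on a projective curve $\Gamma$ is divisible by $c_\Gamma\coloneqq h^0(\Gamma,\cO_\Gamma)$.
\item The local intersection number $(D\cdot D')_x$ on a regular surface is a length, so that $D\cdot D'=\sum_x(D\cdot D')_x\deg x$.
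\item We write $A(E,X,\Delta)$ for the \emph{log} discrepancy of a divisor $E$ over $X$.
\item A class of projective varieties is \emph{bounded} if its members are base changes of fibers of one projective morphism between schemes of finite type over $\bZ$. They then have projective embeddings of bounded degree, so $\mu$ is bounded on the class.
\end{enumerate}

We use Jacobson's formula \cite[V.7]{Jac} in two forms. In an associative algebra of characteristic $p$, the element $(a+b)^p-a^p-b^p$ is a linear combination of iterated brackets of length $p$ in $a$ and $b$. If the elements $\mathrm{ad}(a)^i(b)$, for $i\geq0$, commute with each other, then it equals $\mathrm{ad}(a)^{p-1}(b)$.

\subsection{Quotients by derivations}
A derivation $D$ of a ring $A$ is \emph{$p$-closed} if $D^p\in AD$. It \emph{has no zeros} if $D(A)$ generates the unit ideal. Multiples of $p$-closed derivations are $p$-closed, by Hochschild's formula \cite[Theorem 25.5]{Mat}. The next lemma is standard (see \cite{RS,Eke}). We include the argument because our ground field is imperfect.

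\begin{lemma}\label{l-quotient}
Let $A$ be a regular domain of finite type over $k$, let $D$ be a $p$-closed $k$-derivation with no zeros, and put $B\coloneqq\ker D$. Then $B$ is regular, and wherever $Df$ is a unit we have $A\cong B[T]/(T^p-f^p)$, with $f$ corresponding to $T$. If a morphism of $k$-varieties $\pi\colon Y\to X$ is locally of the form $\Spec A\to\Spec B$, then $\Omega_{Y/X}$ is invertible and
\[
\omega_Y\cong\pi^*\omega_X\otimes\Omega_{Y/X}^{\otimes(1-p)}.
\]
\end{lemma}

\begin{proof}
Since $A^p\subset B$, we may localize and rescale so that $Df=1$. Evaluating $D^p=hD$ at $f$ gives $D^p=0$. Hence $A=\bigoplus_{i<p}Bf^i$ by \cite[Theorem 27.3]{Mat}, and $B$ is regular by flat descent. The relative dualizing sheaf is generated by $dT\otimes(T^p-f^p)^{-1}$. A different choice $f'$ of $f$ multiplies $dT$ by the unit $df'/df$, and it multiplies the conormal class of $T^p-f^p$ by $(df'/df)^p$. The formula follows.
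\end{proof}

\subsection{Surfaces of del Pezzo type}\label{ss-dP}
We will rely on the following known results.

\begin{enumerate}
\item[(F1)] If $X$ is of del Pezzo type, so are its minimal resolution and its images under birational morphisms to normal projective surfaces. Moreover, there is a klt pair $(X,\Theta)$ with $K_X+\Theta\sim_\bQ0$ \cite[Lemmas 2.7--2.9]{BT}.
\item[(F2)] A regular surface of del Pezzo type is obtained by blowing up closed points from a regular surface $Z$ which either has $\rho(Z)=1$ and $-K_Z$ ample, or is a Mori fiber space over a regular curve \cite{TanM}. In the second case every fiber is an integral conic over its residue field \cite[Proposition 2.18]{BT}.
\item[(F3)] Let $Z$ be a regular projective surface with $H^0(Z,\cO_Z)=k$ and $-K_Z$ ample. If $p\geq5$, then $Z_{\bar k}$ is normal with canonical singularities and $H^1(Z,\cO_Z)=0$ (\cite[Theorem 1.5]{PW}, \cite[Theorem 1.6, Proposition 2.10]{BT}). If $p\geq7$, these singularities are of type $A_{p^e-1}$ \cite[Theorem 6.1]{Sch}.
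\item[(F4)] Let $C$ be a regular projective curve with $H^0(C,\cO_C)=k$. If $C$ is not smooth, then $\deg K_C\geq(p-3)\mu(C)$. This is immediate from the genus change formula \cite[Theorem 1.2]{TanI}.
\end{enumerate}

Note also that an integral conic over a separably closed field of odd characteristic is smooth, as one sees by diagonalizing its equation.

\begin{lemma}\label{l-negative}
Let $S$ be a regular projective surface with $H^0(S,\cO_S)=k$, and let $(S,\Delta)$ be klt with $-(K_S+\Delta)$ ample.
\begin{enumerate}
\item We have $K_S\cdot\Delta>-K_S^2$.
\item Let $\Gamma$ be a curve with $K_S\cdot\Gamma\geq0$, and let $b$ be its coefficient in $\Delta$. Then
\[
\Gamma^2<0,\qquad \deg\omega_\Gamma=-2c_\Gamma,\qquad b>\frac{K_S\cdot\Gamma}{K_S\cdot\Gamma+2c_\Gamma}.
\]
\item If a curve $\Gamma\subset S$ maps with degree $d>0$ onto a regular curve $C$ with $H^0(C,\cO_C)=k$, then $c_\Gamma\leq d\,\mu(C)$.
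\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) says that the big divisor $-K_S$ has positive intersection with the ample divisor $-(K_S+\Delta)$.

For (2), we have $0>(K_S+\Delta)\cdot\Gamma\geq K_S\cdot\Gamma+b\Gamma^2$. So $\Gamma^2<0$, and since $b<1$ we get $\deg\omega_\Gamma=(K_S+\Gamma)\cdot\Gamma<0$. Thus $H^1(\Gamma,\cO_\Gamma)=0$ and $\deg\omega_\Gamma=-2c_\Gamma$. Substituting $-\Gamma^2=K_S\cdot\Gamma+2c_\Gamma$ in the first inequality gives the bound on $b$.

For (3), the ring $k(C)\otimes_kH^0(\Gamma,\cO_\Gamma)$ is local, of length at most $\mu(C)$, and of dimension $c_\Gamma$ over $k(C)$. Its residue field embeds in $k(\Gamma)$, so it has degree at most $d$ over $k(C)$.
\end{proof}

We call a prime divisor $E$ over a surface \emph{good} if a regular model containing $E$ is smooth over $k$ at the generic point of $E$. This does not depend on the model.

\begin{lemma}\label{l-good}
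Let $x$ be a closed point of a regular surface $S$, and let $D$ be a curve through $x$ which is smooth over $k$ at $x$.
\begin{enumerate}
\item Blow up $x$, and then repeatedly blow up the point over $x$ of the strict transform of $D$. The resulting exceptional divisors $E_1,E_2,\dots$ are good.
\item Let $\Theta=bD+\Theta'$ with $0\leq b<1$, $\Theta'\geq0$ and $D\not\subset\operatorname{Supp}\Theta'$. Assume that $\iota\coloneqq(\Theta'\cdot D)_x$ satisfies $2\iota<2-b$. Then every divisor $E$ with center $x$ and $A(E,S,\Theta)\leq1$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose regular parameters $f,g$ at $x$ with $D=\{g=0\}$. As $D$ is smooth at $x$, so is $S$, and $dg\neq0$ in $\Omega_{S/k}\otimes k(x)$. An open subset of $E_j$ is $\{x\}\times\bA^1$ inside the hypersurface $\{g=f^jT\}\subset S\times\bA^1$. There the differential of the equation is $dg-T\,df$ if $j=1$, and $dg$ if $j>1$. It is non-zero at the generic point, which proves (1).

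For (2), put $\alpha\coloneqq A(E,S,D)$, a positive integer. If $\iota>0$, then $(S,D+\Theta'/\iota)$ is log canonical near $x$ by inversion of adjunction for surfaces \cite[Theorem 5.1]{TanM}. So $\ord_E\Theta'\leq\iota\alpha$, and this is clear if $\iota=0$. Therefore
\[
1\geq A(E,S,\Theta)=\alpha+(1-b)\ord_ED-\ord_E\Theta'\geq(1-\iota)\alpha+1-b.
\]
As $2\iota<2-b$, this forces $\alpha=1$. Each $E_j$ has coefficient zero in the crepant pullback of $K_S+D$. Hence any divisor whose center on one of these blow-ups is a closed point outside the strict transform of $D$ has $\alpha\geq2$. It follows that $E$ is one of the $E_j$.
\end{proof}

\section{Construction}

In \S\S\ref{ss-derivations}--\ref{ss-singularities} we fix $p,n,N$ and $k$ as in Theorem \ref{t-unbounded}. Note that $n\geq3$. Let $\ell\geq1$ be the least integer for which
\begin{equation}\label{e-sigma}
\sigma\coloneqq n+1+\frac{\ell(\ell-1)}2\geq p.
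\end{equation}
The hypothesis on $n$ says that $\ell\leq n$. We also have
\begin{equation}\label{e-ell}
\ell\leq p-3.
\end{equation}
This is clear for $\ell\leq2$. For $\ell\geq3$, minimality gives $p-1\geq n+2\geq\ell+2$.

\subsection{Two derivations with few constants}\label{ss-derivations}
Put $m\coloneqq N-(n-\ell)-2\geq0$. Choose $N$ elements of $k$ which are $p$-independent, and name their $p$-th roots
\[
u,\ v,\ t_1,\dots,t_{n-\ell},\ s_1,\dots,s_m.
\]
They generate an extension $k'/k$ of degree $p^N$. The corresponding partial derivatives are commuting $k$-derivations of $k'$ whose $p$-th powers vanish. Define $k$-derivations of $k'$ by
\[
W\coloneqq\sum_{i=1}^m(s_1\cdots s_{i-1})^{p-1}\partial_{s_i},\qquad
P\coloneqq\partial_u,\qquad
Q\coloneqq\partial_v+\sum_{j=0}^{m-1}u^{p^j}v^{p^j-1}W^{p^j}.
\]
All three commute with the $\partial_{t_i}$. Let $k_0\coloneqq k(u,v,t_1,\dots,t_{n-\ell})$.

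\begin{lemma}\label{l-heisenberg}
These derivations have the following properties.
\begin{enumerate}
\item $W^{p^m}=0$ and $\ker W=k_0$.
\item $[P,Q]=W$ and $[P,W]=[Q,W]=0$.
\item $P^p=Q^p=0$.
\item The common kernel of $P$, $Q$ and the $\partial_{t_i}$ is $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Give $s_i$ weight $p^{i-1}$. The monomials $s_1^{e_1}\cdots s_m^{e_m}$ with $0\leq e_i<p$ form a $k_0$-basis $M_0,\dots,M_{p^m-1}$ of $k'$, where $M_\nu$ has weight $\nu$. For each $i$ with $e_i\neq0$, the $i$-th summand of $W$ sends $M_\nu$ to $e_i$ times a monomial of weight $\nu-1$. For the least such $i$, that monomial is $M_{\nu-1}$. For the others it has an exponent $\geq p$, so it is a $k$-multiple of some $M_{\nu'}$ with $\nu'<\nu-1$. Thus $W$ is a nilpotent $k_0$-linear operator with a single Jordan block.

(2) The operator $W$ commutes with $\partial_u$, $\partial_v$ and multiplication by $k_0$. Among the coefficients $u^{p^j}v^{p^j-1}$, only the one with $j=0$ has a non-zero $u$-derivative, and that derivative is $1$.

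(3) We already know that $P^p=0$. Write $Q=\partial_v+F$. The element $F$ lies in the commutative ring $k_0[W]$, on which $\mathrm{ad}(\partial_v)$ acts by differentiating coefficients. So $Q^p=F^p+\mathrm{ad}(\partial_v)^{p-1}(F)$. Using $W^{p^m}=0$ and $(p-1)!=-1$, we find
\[
F^p=\sum_{j=1}^{m-1}u^{p^j}v^{p^j-p}W^{p^j}=-\mathrm{ad}(\partial_v)^{p-1}(F).
\]

(4) An element of the common kernel is killed by $[P,Q]=W$, so it lies in $k_0$. On $k_0$ we have $Q=\partial_v$, and the claim follows.
\end{proof}

\subsection{The quotient}\label{ss-quotient}
Consider the polynomial ring in $n+1$ variables
\[
R'\coloneqq k'[x_0,\dots,x_{n-\ell},y_1,\dots,y_\ell],\qquad \deg x_i=1,\quad\deg y_j=j.
\]
The degrees of the variables add up to $\sigma$. We set $y_j\coloneqq0$ for $j>\ell$. Derivations of $k'$ act on $R'$ through the coefficients. Define
\[
\delta\coloneqq x_0P+y_1Q+J+\sum_{i=1}^{n-\ell}x_i\partial_{t_i},\qquad\text{where}\quad J\coloneqq\sum_{j=1}^{\ell-1}y_{j+1}\partial_{y_j}.
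\]
This $k$-derivation is homogeneous of degree one, and
\begin{equation}\label{e-values}
\delta u=x_0,\qquad\delta t_i=x_i,\qquad\delta v=y_1,\qquad\delta y_j=y_{j+1},\qquad \delta x_i=0.
\end{equation}

\begin{lemma}\label{l-nilpotent}
We have $\delta^p=0$.
\end{lemma}

\begin{proof}
The summand $\sum x_i\partial_{t_i}$ commutes with the others, and its $p$-th power is zero. We also have $(x_0P)^p=(y_1Q)^p=J^p=0$. By Jacobson's formula, $\delta^p$ is then a combination of brackets of length $p$ in $x_0P$, $y_1Q$ and $J$. The span over the prime field of
\[
x_0P,\qquad J,\qquad y_jQ,\qquad x_0y_jW\qquad(1\leq j\leq\ell)
\]
is closed under brackets. Indeed, by Lemma \ref{l-heisenberg} the only ones that can be non-zero are
\[
[J,y_jQ]=y_{j+1}Q,\qquad[x_0P,y_jQ]=x_0y_jW,\qquad[J,x_0y_jW]=x_0y_{j+1}W.
\]
The listed derivations have degree at most $\ell+1<p$, whereas a bracket of length $p$ has degree $p$. So all such brackets vanish.
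\end{proof}

Let $R\coloneqq\ker\delta$. It is a normal graded $k$-algebra, finite over $k[x_i^p,y_j^p]$. We obtain a finite purely inseparable morphism of normal projective $k$-varieties
\[
\pi\colon Y\coloneqq\Proj R'=\bP_{k'}(1,\dots,1,2,\dots,\ell)\longrightarrow X\coloneqq\Proj R,
\]
and $\cO_X$ is the kernel of $\delta\colon\pi_*\cO_Y\to\pi_*\cO_Y(1)$.

We next describe $X$ in charts. Let $z$ be one of the variables, and let $j<p$ be its degree. Adjoin to $R'[1/z]$ an element $\zeta$ of degree one with $\zeta^j=z$. This extension is \'etale, so $\delta$ extends to it and still satisfies $\delta^p=0$. The degree zero part is the polynomial ring
\[
A_z\cong R'/(z-1).
\]
It is graded by $\bZ/j$, that is, it carries an action of $\boldsymbol\mu_j$, and the quotient is the chart $\{z\neq0\}$ of $Y$. The derivation $D\coloneqq\zeta^{-1}\delta$ preserves $A_z$ and is $p$-closed. For homogeneous $f\in R'$ it is given in $R'/(z-1)$ by
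\begin{equation}\label{e-D}
Df=\delta f-\lambda\deg(f)f,\qquad\text{where}\quad\lambda\coloneqq\delta(z)/j.
\end{equation}
In particular $D$ has degree $1\in\bZ/j$. Put $B_z\coloneqq\ker(D|_{A_z})$ and $U_z\coloneqq\Spec B_z$. Then $X$ is covered by the open sets $U_z/\boldsymbol\mu_j$.

\begin{lemma}\label{l-nozeros}
The derivation $D$ has no zeros on $\Spec A_z$. Hence $U_z$ is regular.
\end{lemma}

\begin{proof}
By \eqref{e-values} and \eqref{e-D}, the ideal generated by $D(A_z)$ contains all the $x_i$, the variable $y_1$, and the elements $y_{i+1}-i\lambda y_i$. It therefore contains every variable, including $z=1$. Now apply Lemma \ref{l-quotient}.
\end{proof}

\begin{proposition}\label{p-invariants}
The variety $X$ has the following properties.
\begin{enumerate}
\item $H^0(X,\cO_X)=k$, and $X$ is $\bQ$-factorial of Picard rank one.
\item $-K_X$ is ample and $(-K_X)^n=(\sigma-p+1)^np^{N-1}/\ell!$.
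\item $\mu(X)=p^{N-1}$.
\item $H^1(X,\cO_X)\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The global functions on $X$ are the elements of $k'$ killed by $\delta$. By Lemma \ref{l-heisenberg}(4) these form $k$. The other two properties descend from $Y$, since $\pi$ is finite and surjective.

(2) The open set $\{x_0\neq0\}\cup\{y_1\neq0\}$ of $Y$ has complement of codimension two, and it is covered by two charts with $j=1$. On it Lemma \ref{l-quotient} applies, and $\delta$ induces an isomorphism $\Omega_{Y/X}\cong\cO_Y(1)$ by Lemma \ref{l-nozeros}. Let $H$ be the class of $\cO_Y(1)$. From $K_Y\sim-\sigma H$ we get
\[
-\pi^*K_X\sim(\sigma-p+1)H,
\]
which is ample by \eqref{e-sigma}. The volume follows from $\deg\pi=p$ and $H^n=[k':k]/\ell!$.

(3) The local ring $k(X)\otimes_kk'$ has dimension $p^N$ over $k(X)$. Its residue field is all of $k(Y)$, because $\deg\pi=p$ and $u\notin k(X)$. So its length is $p^{N-1}$. The length does not change under further field extensions, as $Y$ is geometrically integral over $k'$.

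(4) Let $g\coloneqq u^2y_1$. We have $\delta^3(u^2)=0$, and $\delta^{p-3}y_1=y_{p-2}=0$ by \eqref{e-ell}. The Leibniz rule gives $\delta^{p-1}g=0$.

By Lemma \ref{l-nilpotent} and \eqref{e-values}, $\delta$ defines a free action of $\boldsymbol\alpha_p$ on $\Spec R'[1/z]$, for each variable $z$. The induced $\mathbf G_a$-torsor over the affine quotient is trivial, so there is $\theta\in R'[1/z]$ with $\delta\theta=1$. Then $R'[1/z]=\bigoplus_{i<p}R[1/z^p]\,\theta^i$, and so $\ker\delta^{p-1}=\operatorname{im}\delta$ on this ring. Taking homogeneous components, we see that $g$ is a global section of the last term of
\[
0\longrightarrow\cO_X\longrightarrow\pi_*\cO_Y\longrightarrow\delta(\pi_*\cO_Y)\longrightarrow0.
\]
It remains to check that $g\notin\delta(k')$. If $g=\delta f$ with $f\in k'$, then $Pf=0$ and $Qf=u^2$, whence $Wf=2u$. This gives $2=PWf=WPf=0$, which is absurd.
\end{proof}

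\subsection{Singularities}\label{ss-singularities}
We now run the Reid--Tai argument on the charts $U_z$. Some care is needed, as they are regular but nowhere smooth.

\begin{proposition}\label{p-terminal}
The variety $X$ is terminal. If $\ell=1$, it is regular.
\end{proposition}

\begin{proof}
If $\ell=1$, then $X$ is covered by the $U_z$, so it is regular. In general, the construction commutes with finite separable extensions of $k$. So we may assume that $k$ contains the $\ell!$-th roots of unity.

Let $E$ be an exceptional divisor over $U_z/\boldsymbol\mu_j$. Let $E'$ be a divisor over $U_z$ lying above it, with inertia group $\boldsymbol\mu_e\subset\boldsymbol\mu_j$. The quotient map is tame, and it is \'etale outside the locus $x_0=y_1=0$, which has codimension two. Hence
\[
A(E,X)=A(E',U_z)/e.
\]
If $e=1$, this is at least $2$ because $U_z$ is regular. Assume $e\geq2$, and consider degrees modulo $e$ from now on.

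Choose a closed point $\xi$ in the center of $E'$, and view it also as a point of $\Spec A_z$. Let $\fm_B$ and $\fm_A$ be the maximal ideals of the two local rings. The inertia group acts trivially on the center of $E'$, so every homogeneous element of non-zero degree vanishes at $\xi$. The non-zero degrees in $\fm_A/\fm_A^2$ are therefore those members of the list
\begin{equation}\label{e-list}
\underbrace{1,\dots,1}_{n+2-\ell},\ 2,\ \dots,\ \ell
\end{equation}
which are not divisible by $e$.

By Lemma \ref{l-nozeros} there is a homogeneous $f\in A_z$ such that $Df$ is a unit at $\xi$. Then $Df$ has degree $0$, so $f$ has degree $-1$ and lies in $\fm_A$. Lemma \ref{l-quotient} shows that the two local rings have the same residue field and that
\[
\fm_A/\fm_A^2\cong\fm_B/(\fm_B^2,f^p)\oplus\langle f\rangle.
\]
Both rings are regular of dimension $n$, so $f^p\notin\fm_B^2$. Thus $\fm_B$ has homogeneous generators $b_1,\dots,b_n$ whose non-zero degrees are obtained from \eqref{e-list} by replacing one entry congruent to $-1$ with $-p$.

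There is a unit $\gamma\in\bZ/e$ such that $\ord_{E'}(b)\equiv\gamma\deg b$ for all non-zero homogeneous $b$. The divisor $\{b_1\cdots b_n=0\}$ has simple normal crossings at $\xi$, so $A(E',U_z)\geq\sum\ord_{E'}(b_i)$. Writing $\{\cdot\}$ for the fractional part, we obtain
\[
A(E,X)\geq\sum_{i=1}^n\Big\{\frac{\gamma\deg b_i}e\Big\}.
\]
Let $r\geq2$ be the number of entries of \eqref{e-list} congruent to $1$. Since $e\leq\ell$, the list contains $1,\dots,e-1$, which together contribute $(e-1)/2$. Adding the other $r-1$ entries congruent to $1$, and replacing $-1$ with $-p$, gives
\[
A(E,X)\geq\frac{e-3}2+r\Big\{\frac\gamma e\Big\}+\Big\{\frac{-p\gamma}e\Big\}\geq\frac{e-3}2+\frac{r+1}e.
\]
The last expression exceeds $1$ if $e\geq4$ or $r\geq3$. If $r=2$, then $\ell=n=e$. As $n\geq3$, the only case left is $\ell=n=e=3$, and then $p=7$ by the definition of $\ell$. In that case the middle expression equals $1+\{\gamma/3\}>1$.
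\end{proof}

\subsection{A surface in characteristic five}\label{ss-five}
Here $k$ is any imperfect field of characteristic five. Fix $t\in k\setminus k^5$ and consider
\[
\Gamma\coloneqq\{y^5-2tx^5+t^2z^5=0\}\subset\bP^2_k.
\]
On the chart $z=1$ put $a\coloneqq x^5-t$ and $b\coloneqq y-x^2$. These are regular parameters at a closed point $\xi_0$ of degree five, and the equation of $\Gamma$ becomes $a^2+b^5=0$. A derivation of $k$ sending $t$ to $1$ takes the homogeneous equation of $\Gamma$ to $-2(x^5-tz^5)$. It follows that $\Gamma$ is regular away from $\xi_0$.

Blow up $\xi_0$. In the chart $a=ba_1$ the strict transform of $\Gamma$ is $a_1^2+b^3=0$, and its only non-regular point is $\xi_1\coloneqq\{a_1=b=0\}$. Blow up $\xi_1$ as well, and call the composite morphism $h\colon S\to\bP^2_k$. In the chart $a_1=ba_2$ the strict transform $\Gamma_S$ is $a_2^2+b=0$, so $\Gamma_S$ is regular.

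\begin{proposition}\label{p-five}
The regular surface $S$ is of del Pezzo type, and it is not geometrically normal.
\end{proposition}

\begin{proof}
Both centers are double points of the curve. Writing $L$ for a line, we get
\[
K_S+\tfrac12\Gamma_S=h^*\big(K_{\bP^2}+\tfrac12\Gamma\big)\sim_\bQ-\tfrac12h^*L.
\]
The pair $(S,\frac12\Gamma_S)$ is klt. Let $G$ be an effective exceptional divisor with $-G$ ample over $\bP^2_k$. For small $\epsilon>0$, the boundary $\frac12\Gamma_S+\epsilon G$ shows that $S$ is of del Pezzo type.

The last chart is the hypersurface $x^5-t=b^2a_2$ in $\bA^3_k$, with coordinates $x,b,a_2$. It fails to be smooth at every point of the curve $b=0$.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{t-unbounded}]
Take the variety $X$ of \S\ref{ss-quotient} and set $c\coloneqq(\sigma-p+1)^n/\ell!$. This number depends only on $n$ and $p$. The assertions follow from Propositions \ref{p-invariants} and \ref{p-terminal}, since $\ell=1$ when $n\geq p-1$.
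\end{proof}

\begin{proof}[Proof of Theorem \ref{t-integral}]
We may assume that $k$ is separably closed. Let $X'\to X$ be the minimal resolution and let $X'\to Z$ be as in (F2). By (F1) there is a klt pair $(Z,\Delta)$ with $-(K_Z+\Delta)$ ample. Geometric integrality is a birational property, and $H^1(X,\cO_X)$ injects into $H^1(X',\cO_{X'})=H^1(Z,\cO_Z)$. So it suffices to treat $Z$. If $\rho(Z)=1$, we conclude by (F3).

Otherwise there is a Mori fiber space $f\colon Z\to C$. We will show that
\begin{equation}\label{e-hirzebruch}
C\cong\bP^1_k\quad\text{and $Z$ is a Hirzebruch surface over $k$,}
\end{equation}
which implies the theorem. The closed fibers of $f$ are integral conics over separably closed fields, so $f$ is smooth. As $\operatorname{Br}(\bP^1_k)=0$, it is enough to prove that $C$ is smooth of genus zero. If $-K_Z$ is ample, this follows from (F3).

Suppose that $-K_Z$ is not ample. Since it is big, Nakai's criterion gives a curve $\Gamma$ with $K_Z\cdot\Gamma\geq0$. By Lemma \ref{l-negative} we have $\Gamma^2<0$, so $\Gamma$ dominates $C$, say with degree $d$. Let $b$ be the coefficient of $\Gamma$ in $\Delta$. Intersecting $K_Z+\Delta$ with a fiber gives $bd<2$. We claim that
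\begin{equation}\label{e-genus}
\deg K_C<\mu(C).
\end{equation}

If $d\leq4$, then $\Gamma\to C$ is separable. As $\deg\omega_\Gamma<0$, the Hurwitz formula gives $\deg K_C<0$.

If $d\geq5$, then $b<2/5$, and Lemma \ref{l-negative}(2) gives $3K_Z\cdot\Gamma<4c_\Gamma$. Since $c_\Gamma$ divides $K_Z\cdot\Gamma$, we get $K_Z\cdot\Gamma\leq c_\Gamma$. The divisor $K_{Z/C}+\frac2d\Gamma$ has degree zero on the fibers and $\rho(Z)=2$, so its square is zero. Moreover $K_{Z/C}^2=0$, because $f$ becomes a projective bundle after a finite base change. Expanding the square gives $K_{Z/C}\cdot\Gamma+\Gamma^2/d=0$. By Lemma \ref{l-negative}(3),
\[
d\deg K_C=K_Z\cdot\Gamma+\frac{\Gamma^2}d<c_\Gamma\leq d\,\mu(C).
\]

This proves \eqref{e-genus}, and now (F4) shows that $C$ is smooth. Finally, $H^1(\Gamma,\cO_\Gamma)=0$, so the components of $(\Gamma_{\bar k})_{\mathrm{red}}$ are rational. Hence $C$ has genus zero by L\"uroth's theorem.
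\end{proof}

\begin{proof}[Proof of Corollary \ref{c-BAB}]
Geometrically integral $\varepsilon$-klt del Pezzo surfaces over fields of positive characteristic form a bounded family (\cite{BM} for $p\geq7$, and \cite{BD} in general). Together with Theorem \ref{t-integral}, this gives $\mathrm{BAB}(2,p)$. Fano curves are conics, so $\mathrm{BAB}(1,p)$ holds too. The varieties of Theorem \ref{t-unbounded} are terminal and have unbounded $\mu$, so they do not form a bounded family. For $p=5,7$ that theorem applies with $n=3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-normal}]
The example in characteristic five is Proposition \ref{p-five}. Assume that $p\geq7$. We may suppose that $k$ is separably closed, so that every finite extension of $k$ has degree a power of $p$. The scheme $X_{\bar k}$ is Cohen--Macaulay. By Serre's criterion it is enough to show that every curve $E\subset X$ is good. For this we may replace $X$ with its minimal resolution.

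Fix $\Theta$ as in (F1). If $X\to S$ is a birational morphism to a regular surface, then $S$ is of del Pezzo type. The pushforward $\Theta_S$ gives a klt pair with $K_S+\Theta_S\sim_\bQ0$, and
\begin{equation}\label{e-crepant}
A(E',S,\Theta_S)\leq1\quad\text{for every curve }E'\subset X.
\end{equation}

Let $X\to Z$ be as in (F2). If $\rho(Z)=2$, then $Z$ is a Hirzebruch surface by \eqref{e-hirzebruch}. If $\rho(Z)=1$, we claim that $Z\cong\bP^2_k$. Indeed, $Z_{\bar k}$ is then a canonical del Pezzo surface of Picard rank one, so its minimal resolution has $9-K_Z^2\leq8$ exceptional curves. By (F3), it can be singular only if $p=7$, $K_Z^2=3$, and it has a single $A_6$ point. This is impossible, as the root system $E_6$ does not contain $A_6$. So $Z$ is a form of the plane, and $k$ is separably closed.

In particular $Z$ is smooth, and we may assume that $E$ is exceptional over $Z$. Let $\xi_0,\xi_1,\dots$ be the successive centers of $E$ in the sequence of point blow-ups of $Z$ that extracts it. The surface $X$ dominates each of these blow-ups. If $Z=\bP^2_k$ and $\xi_0$ is a rational point, we replace $Z$ with its blow-up at $\xi_0$. Three cases remain.

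\smallskip
\noindent\emph{Case 1: $Z$ is a Hirzebruch surface and $\xi_0$ lies over a rational point of $\bP^1_k$.}
If all the $\xi_i$ are rational, then $E$ is good. Otherwise let $\xi\in S$ be the first center which is not. It lies on a curve $D\cong\bP^1_k$ with $D^2\leq0$, namely the fiber or the last exceptional curve. Write $\Theta_S=bD+\Theta'$ with $D\not\subset\operatorname{Supp}\Theta'$. By adjunction,
\begin{equation}\label{e-adjunction}
\Theta'\cdot D=2+(1-b)D^2\leq2.
\end{equation}
Hence $(\Theta'\cdot D)_\xi\leq2/p<1/2$. By \eqref{e-crepant} and Lemma \ref{l-good}(2), $E$ is good.

\smallskip
\noindent\emph{Case 2: $Z$ is a Hirzebruch surface and $\xi_0$ lies over a point $o\in\bP^1_k$ of degree $q\geq p$.}
Among the $\bP^1$-bundles dominated by $X$ over this base, choose $Z$ so that extracting $E$ takes as few blow-ups as possible. If it takes none, then $E$ is good. We assume that it takes at least one and derive a contradiction. Let $F\subset Z$ be the fiber over $o$.

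Suppose first that $k(\xi_0)\neq k(o)$, so that $\deg\xi_0\geq pq$. By \eqref{e-crepant} we have $\mult_{\xi_0}\Theta_Z\geq1$. Since $\Theta_Z\cdot F=2q$, the components other than $F$ contribute at most $2/p$ to this multiplicity. So $F$ has coefficient at least $1-2/p$ in $\Theta_Z$. Applying \eqref{e-adjunction} to a section $D$ with $D^2\leq0$, we get $2\geq(1-2/p)q\geq p-2$, which is false.

Thus $k(\xi_0)=k(o)$. After blowing up $\xi_0$ the fiber has two components, and contracting the strict transform of $F$ yields another $\bP^1$-bundle. By the choice of $Z$, the divisor $E$ is not yet extracted, and $\xi_1$ is the point where the two components meet. Let $S$ be the blow-up at $\xi_1$. Its fiber over $o$ is $F_1+2G+F_2$, with
\[
F_i^2=-2q,\qquad K_S\cdot F_i=0,\qquad K_S\cdot G=-q,\qquad K_S^2=8-2q\leq-6.
\]

Choose a klt pair $(S,\Delta)$ with $-(K_S+\Delta)$ ample. Then $K_S\cdot\Delta>6$ by Lemma \ref{l-negative}(1). Vertical curves have non-positive intersection with $K_S$, and $\Delta$ has degree less than $2$ over $\bP^1_k$. So some component $\Gamma$ of $\Delta$, of degree $d>0$ over $\bP^1_k$, satisfies $K_S\cdot\Gamma>3d$. By Lemma \ref{l-negative} we have $c_\Gamma\leq d$, and the coefficient $b$ of $\Gamma$ exceeds $3/5$. Hence $d\leq3$, and $\Gamma\to\bP^1_k$ is separable. As $G$ has multiplicity two in the fiber, the ramification divisor on the normalization of $\Gamma$ is at least the pullback of $G$. Therefore
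\begin{equation}\label{e-hurwitz}
(K_S+\Gamma)\cdot\Gamma\geq-2d+G\cdot\Gamma.
\end{equation}

Let $a_i$ be the coefficient of $F_i$ in $\Delta$. From $(K_S+\Delta)\cdot F_i<0$ we get $2qa_i\geq bF_i\cdot\Gamma$. Since $q$ divides $F_i\cdot\Gamma$, it follows that $a_i\geq b/2$ whenever $F_i\cdot\Gamma\neq0$. Thus
\[
0>(K_S+\Delta)\cdot\Gamma\geq K_S\cdot\Gamma+b\Big(\Gamma^2+\tfrac12(F_1+F_2)\cdot\Gamma\Big).
\]
The term in parentheses must be negative, so the right-hand side stays negative if we replace $b$ with $1$. Combining this with \eqref{e-hurwitz}, we find
\[
0>-2d+\tfrac12(F_1+2G+F_2)\cdot\Gamma=d\Big(\frac q2-2\Big).
\]
This contradicts $q\geq7$.

\smallskip
\noindent\emph{Case 3: $Z=\bP^2_k$ and $\xi_0$ is not rational.}
Put $q_i\coloneqq\deg\xi_i$. Suppose first that $q_0=p$ and that $E$ is extracted by the first blow-up. Then $\Omega_{k(\xi_0)/k}$ is one-dimensional, so some function vanishing at $\xi_0$ has non-zero differential there. Hence $\xi_0$ lies on a curve which is smooth at that point, and $E$ is good by Lemma \ref{l-good}(1).

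In all other cases, let $S$ be the blow-up at $\xi_0$ if $q_0\geq p^2$, and the blow-up at $\xi_0$ and $\xi_1$ if $q_0=p$. Choose a klt pair $(S,\Delta)$ with $-(K_S+\Delta)$ ample. Let $\Delta^h$ be the part of $\Delta$ which is not exceptional over $\bP^2_k$. We claim that
\[
K_S\cdot\Delta^h>5.
\]
The last exceptional curve is $K_S$-negative. So after one blow-up, Lemma \ref{l-negative}(1) gives $K_S\cdot\Delta^h>q_0-9$. After two, the strict transform of the first exceptional curve has intersection $q_1-q_0\geq0$ with $K_S$, and its coefficient in $\Delta$ is less than $1$. The same lemma then gives
\[
K_S\cdot\Delta^h>(q_0+q_1-9)-(q_1-q_0)=2p-9.
\]
Both lower bounds are at least $5$, as claimed.

The image of $\Delta^h$ in the plane has degree less than $3$. So $\Delta^h$ has a component $\Gamma$, whose image $D$ has degree $d$, with $K_S\cdot\Gamma>5d/3$. In particular $\xi_0\in D$. The number $c_\Gamma$ divides $d$, so by Lemma \ref{l-negative}(2) the coefficient of $\Gamma$ exceeds $5/11$. Hence $d\leq6$. As $c_\Gamma$ is a power of $p$, it equals $1$. Let $m_i$ be the multiplicities of the curve at the blown-up points. Adjunction gives
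\[
-2=\deg\omega_\Gamma=d(d-3)-\sum_iq_im_i(m_i-1).
\]
So $p$ divides $(d-1)(d-2)$, and therefore $d\leq2$.

Thus $D$ is a line or an integral conic through $\xi_0$, and it is smooth. Write $\Theta_Z=bD+\Theta'$ with $D\not\subset\operatorname{Supp}\Theta'$. For $d\in\{1,2\}$ and $0\leq b<1$ we have
\[
2(\Theta'\cdot D)_{\xi_0}\leq\frac{2d(3-bd)}7<2-b.
\]
By \eqref{e-crepant} and Lemma \ref{l-good}(2), $E$ is good.
\end{proof}

\end{document}
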